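\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\title{Fano manifolds with the cohomology of a projective tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{projective tower} is a toric variety obtained from a point or a toric surface by repeatedly projectivizing sums of line bundles. We show that a Fano projective tower is determined among all Fano manifolds, toric or not, by its cohomology ring and first Chern class, provided that its index is at least two or that at most one of its fibers has dimension greater than two. This covers every Fano projective bundle over a toric surface. For all Fano projective towers, we prove the $c_1$-cohomological rigidity conjecture and the uniqueness of the complex structure compatible with the monotone symplectic form. The main tool is a splitting theorem for nef vector bundles of arbitrary rank over $\CP^s$ with $c_1\leq s$.
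\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a direct sum of at least two line bundles over a smooth projective variety $S$. Its projectivization $P(E)$ is called a \emph{projective bundle} over $S$, and it is toric whenever $S$ is. A \emph{projective tower} of height $h$ is the top of a sequence of projective bundles
$$X=X_h\longrightarrow X_{h-1}\longrightarrow\cdots\longrightarrow X_0$$
in which $X_0$ is a point or a non-singular complete toric surface. The towers over a point are the generalized Bott manifolds.

Choi and Park \cite{CP} proved that the cohomology ring recognizes the projective bundles over toric surfaces among non-singular projective toric varieties. Their motivation was the \emph{cohomological rigidity problem} \cite{MS}, which asks whether toric manifolds with isomorphic cohomology rings are diffeomorphic. The answer is now known to be affirmative for Bott manifolds \cite{CHJ} and negative in general \cite{FGIL}.

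For Fano varieties, an algebraic form of rigidity is expected. The \emph{$c_1$-cohomological rigidity conjecture} of Cho, Lee, Masuda and Park \cite{CLMP1} predicts that two smooth toric Fano varieties are isomorphic if some isomorphism of their cohomology rings preserves the first Chern class. It has been verified for Bott manifolds \cite{CLMP1}, for Picard number two \cite{CLMP2}, and in small dimension or large Picard number \cite{HKM}. Cho \cite{Cho} recently obtained the conclusion for all smooth toric Fano varieties under the stronger assumption that the whole Todd class is preserved. Higashitani and Tu \cite{HT} proved cohomological rigidity for Fano generalized Bott manifolds all of whose fibers have dimension at least two.

Each of these results compares two toric varieties. By contrast, the theorems of Hirzebruch--Kodaira \cite{HK} and Kobayashi--Ochiai \cite{KO} recognize $\CP^n$ without assuming any symmetry. Our aim is a theorem of this second kind for projective towers. Below, $H^\ast(X)$ is the integral cohomology ring of $X$.

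\begin{theorem}\label{main1}
Let $X$ be a Fano projective tower and $Y$ an arbitrary Fano manifold. Let $\Phi\colon H^\ast(X)\to H^\ast(Y)$ be a graded ring isomorphism with $\Phi(c_1(X))=c_1(Y)$. Then $\Phi$ is induced by an isomorphism of varieties $Y\to X$, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $c_1(X)$ is divisible by an integer greater than one or, more generally, $Y$ contains no rational curve of anticanonical degree one;
\item[(b)] at most one of the bundles $X_j\to X_{j-1}$ has fibers of dimension greater than two;
\item[(c)] $Y$ is toric;
\item[(d)] $\Phi$ preserves the genus zero two-point Gromov--Witten invariants;
\item[(e)] $\Phi$ takes ample classes to ample classes.
\end{enumerate}
\end{theorem}

Thus the torus action on $Y$ is a consequence of its cohomology. Cases (b), (c) and (d) give the following statements.

\begin{corollary}\label{cor}
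\leavevmode
\begin{enumerate}
\item Every Fano projective bundle over a toric surface is determined among all Fano manifolds by its cohomology ring and first Chern class.
\item The $c_1$-cohomological rigidity conjecture holds whenever one of the two varieties is a projective tower.
\item Let $\Omega$ be a K\"ahler form in the class $c_1(X)$ on a Fano projective tower $X$. If $J$ is an integrable complex structure compatible with $\Omega$, then $(X,J)$ is biholomorphic to $X$.
\end{enumerate}
\end{corollary}

It is not hard to show that $Y$ is the projectivization of some vector bundle once its ample cone is known. The main difficulty is to show that this vector bundle splits. We first do so over a projective space. Let $x$ be the hyperplane class of $\CP^s$.

\begin{theorem}\label{main2}
Let $W$ be a nef vector bundle of rank $a$ over $\CP^s$ with $c(W)=\prod_{i=1}^a(1+m_ix)$, where the $m_i$ are non-negative integers with $\sum m_i\leq s$. Then $W\cong\bigoplus_i\cO(m_i)$.
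\end{theorem}

The bound on $\sum m_i$ is sharp for every $s$; see Example~\ref{eg:sharp}. The closest earlier results known to us are the classifications of nef bundles with $c_1\leq2$ in \cite{PSW} and of Fano bundles of rank two in \cite{APW}. We then pass from a projective space to an arbitrary tower.

\begin{theorem}\label{main3}
Let $E$ be a sum of line bundles over a projective tower, and let $W$ be a vector bundle with the same rank and Chern classes. If $P(E)$ and $P(W)$ are Fano, then $W\cong E$.
\end{theorem}

Two questions are not settled here. The conjecture of \cite{CLMP1} remains open for toric Fano varieties that are not towers. Also, we do not know whether the proviso in Theorem~\ref{main1} can be dropped. We reduce this to a question about one type of small contraction (Problem~\ref{prob}).

Section~\ref{sec:towers} describes the ample cone of a tower, and Section~\ref{sec:HL} explains what happens when two ample cones in one cohomology ring differ. Theorems~\ref{main2} and~\ref{main3} are proved in Sections~\ref{sec:Ps} and~\ref{sec:split}. Section~\ref{sec:bundle} treats case (e) of Theorem~\ref{main1}, and Section~\ref{sec:ample} reduces the other cases to it.

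\section{Cohomology of projective towers}\label{sec:towers}

We work over $\C$. On the manifolds that we consider, line bundles are identified with their classes in $H^2$. The ample cone is denoted by $\Amp(X)\subset H^2(X;\R)$.

For a vector bundle $W$ of rank $a\geq2$ over $S$, let $\pi\colon P(W)\to S$ be the bundle of rank one quotients, and put $\xi=c_1(\cO(1))$. The ring $H^\ast(P(W))$ is free over $H^\ast(S)$ with basis $1,\xi,\ldots,\xi^{a-1}$, and
\begin{equation}\label{eq:ring}
\sum_{j=0}^a(-1)^jc_j(W)\xi^{a-j}=0,\qquad c_1(P(W))=a\xi+c_1(S)-c_1(W).
\end{equation}

Let $E=\bigoplus_{i=1}^aL_i$ and $\alpha_i=c_1(L_i)$. For $B\in H^2(S;\R)$, the class $k\xi+B$ on $P(E)$ is ample if and only if $k>0$ and every $B+k\alpha_i$ is ample. For a curve class $\ell$, put
$$\sigma_\ell(E)=\sum_{i=1}^a\Big(\alpha_i\cdot\ell-\min_j\alpha_j\cdot\ell\Big).$$
Over a smooth rational curve of class $\ell$, a summand of least degree defines a section. Its class $\tilde\ell$ satisfies
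\begin{equation}\label{eq:lift}
\xi\cdot\tilde\ell=\min_j\alpha_j\cdot\ell,\qquad c_1(P(E))\cdot\tilde\ell=c_1(S)\cdot\ell-\sigma_\ell(E).
\end{equation}
Applying this to torus-invariant curves, we see that every stage of a Fano tower is Fano. The toric del Pezzo surfaces of degree $8$ and $9$ are themselves towers over a point. From now on, we therefore assume that $X_0$ is a point or the del Pezzo surface of degree $6$ or $7$.

\begin{definition}
The \emph{extremal subspaces} of a tower are embedded projective spaces, defined by induction on the height. A point has none, and those of a surface $X_0$ are its $(-1)$-curves. Those of $P(E)\to S$ are the fibers and the \emph{lifts} of the extremal subspaces $P$ of $S$. Here a lift of $P$ is a slice $P\times\{p\}$ of
$$P(E_P)\cong P\times\CP^{t_0},$$
where $E_P$ is the sum of the $t_0+1$ summands of $E|_P$ of least degree.
\end{definition}

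We write $\ell_P$ for the class of a line in $P$, and $\sigma_P$ for $\sigma_{\ell_P}$. Only finitely many classes $\ell_P$ occur.

\begin{lemma}\label{lem:extremal}
On a projective tower $X$, the following hold.
\begin{enumerate}
\item A class is ample if and only if it is positive on every $\ell_P$.
\item $c_1(X)\cdot\ell_P\leq\dim P+1$ for every $P$.
\item For every $P$, some nef class $A_P$ vanishes on $\ell_P$ and is positive on all the classes $\ell_Q\neq\ell_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
These statements are well known for $X_0$. For $P(E)\to S$, the first two follow by induction from the ampleness criterion above and \eqref{eq:lift}. For the third, take the pull-back of an ample class in the case of a fiber. In the case of a lift of $P$, take
\begin{equation}\label{eq:support}
\xi-\alpha_i+NA_P,
\end{equation}
where $\alpha_i\cdot\ell_P$ is minimal and $N$ is large.
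\end{proof}

We call $E$ \emph{small} if $\sigma_P(E)<c_1(S)\cdot\ell_P$ for every extremal subspace $P$ of $S$. When $E$ has rank at least two, this holds exactly when $P(E)$ is Fano.

\section{Contractions and the hard Lefschetz theorem}\label{sec:HL}

The idea of controlling Mori contractions by the hard Lefschetz theorem is due to Wi\'sniewski \cite{W98,W09}. We combine it with the Ionescu--Wi\'sniewski inequality \cite[Theorem~1.1]{W91}. Let $Z$ be a component of the exceptional locus of an elementary contraction of a Fano manifold $Y$, and let $F$ be a component of a general fiber in $Z$. The inequality states that
\begin{equation}\label{eq:IW}
\dim Z+\dim F\geq\dim Y+l-1,
\end{equation}
where $l$ is the least anticanonical degree of a contracted rational curve.

In this section, $X$ is a non-singular projective toric variety and $Y$ is a Fano manifold, both of dimension $n$. We identify their cohomology rings by a graded isomorphism, and we assume that $\Amp(X)$ meets $\Amp(Y)$.

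\begin{lemma}\label{lem:semismall}
Suppose that $\Amp(X)\not\subset\Amp(Y)$. Then there are an elementary contraction $\varphi\colon Y\to Y_0$ and a class $\omega\in\Amp(X)$, pulled back from an ample class of $Y_0$, with the following properties.
\begin{enumerate}
\item Every subvariety $V\subset Y$ satisfies $\dim V-\dim\varphi(V)\leq n-\dim V$.
\item Equality holds if $V$ is a component of the exceptional locus.
\item $\varphi$ contracts a rational curve whose class $\gamma$ satisfies $c_1(Y)\cdot\gamma=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nef cone of $Y$ is polyhedral, and the open convex set $\Amp(X)$ meets its boundary. Hence $\Amp(X)$ contains a point $\omega$ in the relative interior of a facet. Let $\varphi$ be the corresponding contraction.

Let $V$ have codimension $c$. Statement (1) is trivial if $2c>n$. Otherwise, the hard Lefschetz theorem on $X$ gives $\omega^{n-2c}[V]\neq0$. Since $\omega$ comes from $Y_0$, this forces $n-2c\leq\dim\varphi(V)$, which is (1). Comparing (1) with \eqref{eq:IW} gives (2) and (3).
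\end{proof}

\begin{lemma}\label{lem:GW}
If $X$ and $Y$ have the same genus zero two-point Gromov--Witten invariants, then $\Amp(X)\subset\Amp(Y)$.
\end{lemma}

\begin{proof}
Suppose not, and take $\varphi$, $\omega$ and $\gamma$ from Lemma~\ref{lem:semismall}. The space $\overline{M}_{0,2}(Y,\gamma)$ is non-empty and has expected dimension $n$. Curves of degree one cannot break, so by bend-and-break its evaluation map to $Y\times Y$ is generically finite on each component. The image lies in $Y\times_{Y_0}Y$, which has dimension at most $n$ by Lemma~\ref{lem:semismall}(1).

Thus the moduli space has the expected dimension, and its virtual class pushes forward to a non-zero effective cycle on $Y\times Y$. Some two-point invariant of class $\gamma$ is therefore non-zero. It follows that $\gamma$ is effective on $X$, contrary to $\omega\cdot\gamma=0$.
\end{proof}

\section{Nef bundles over complex projective spaces}\label{sec:Ps}

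The proof of Theorem~\ref{main2} alternates between two operations: removing a trivial summand, in the spirit of \cite{PSW}, and twisting by $\cO(-1)$. We note that a non-zero map from a nef bundle over $\CP^s$ to $\cO$ is surjective. Indeed, a zero of the map would produce a quotient of negative degree on a suitable line.

\begin{theorem}[Theorem~\ref{main2}]\label{thm:Ps}
Let $W$ be a nef bundle of rank $a$ over $\CP^s$ with $c(W)=\prod_{i=1}^a(1+m_ix)$, where $m_i\geq0$ and $c:=\sum m_i\leq s$. Then $W\cong\bigoplus_i\cO(m_i)$.
\end{theorem}

\begin{proof}
We use induction on $a+c$. The case $a=1$ is clear, so let $a\geq2$. Put $Y=P(W)$ and $n=s+a-1$. The class $c_1(Y)=a\xi+(s+1-c)x$ is ample, and so is $c_1(Y)-\xi$.

\textbf{Case 1: some $m_i$ is zero.}
By the relative Euler sequence, $R\pi_\ast T_Y(-\xi)=W^\vee$. Since $T_Y(-\xi)=\Omega_Y^{n-1}(c_1(Y)-\xi)$, the Akizuki--Nakano vanishing theorem gives $H^q(W^\vee)=0$ for $q\geq2$. On the other hand, Riemann--Roch gives
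$$\chi(W^\vee)=\sum_i\chi(\cO(-m_i))=\#\{i\mid m_i=0\}>0.$$
Hence there is a surjection $W\to\cO$.

Its kernel $W'$ is nef, because a quotient of $W'$ of negative degree on a curve would give such a quotient of $W$. By induction, $W'$ is the sum of the remaining line bundles $\cO(m_i)$. Then $H^1(W')=0$, and so $W\cong W'\oplus\cO$.

\textbf{Case 2: every $m_i$ is positive.}
By induction, it suffices to show that $W(-1)$ is nef. Suppose that it is not. Identify the cohomology ring of $Y$ with that of $X=P(\bigoplus_i\cO(m_i))$ by \eqref{eq:ring}. Since $\xi-x$ is nef on $X$, Lemma~\ref{lem:semismall} applies. It gives a contraction $\varphi$ and a contracted curve of class $\gamma$ with
$$a(\xi\cdot\gamma)+(s+1-c)(x\cdot\gamma)=1.$$
Both $\xi$ and $x$ are nef, so $\xi\cdot\gamma=0$, $x\cdot\gamma=1$ and $c=s$. The curves of class $\gamma$ are therefore the sections over lines $\ell\subset\CP^s$ defined by quotients $W|_\ell\to\cO$.

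Let $G$ be the Grassmannian of lines, and put
$$\Lambda=\{\ell\in G\mid H^0(W^\vee|_\ell)\neq0\}=\{\ell\in G\mid H^1(W(-2)|_\ell)\neq0\}.$$
This is the image of the space of curves of class $\gamma$, and it is non-empty.

We bound its dimension. Let $\mathcal M$ be an irreducible family of curves of class $\gamma$, sweeping out a subvariety $V$, and let $y\in V$ be general. The members through $y$ form a family of dimension at least $\dim\mathcal M+1-\dim V$. They lie over distinct lines, since a non-zero section of $W^\vee|_\ell$ has no zero. Their union thus has dimension at least $\dim\mathcal M+2-\dim V$, and it lies in a general fiber of $\varphi|_V$. Lemma~\ref{lem:semismall}(1) now gives $\dim\mathcal M\leq n-2$. As $\dim G=2s-2$, the codimension of $\Lambda$ is at least $s-a+1$.

The cohomology of $W(-2)$ on lines is computed by a map $u\colon A\to B$ of vector bundles over $G$, with $\rk A-\rk B=s-a\geq0$. The set $\Lambda$ is the locus where $u$ is not surjective, and we have just shown that it has the expected codimension. By the Thom--Porteous formula \cite[Theorem~14.4]{Ful}, the class $\pm c_{s-a+1}(A-B)$ is represented by a non-zero effective cycle.

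By Grothendieck--Riemann--Roch, this class depends only on $\ch(W)$, so we may compute it with $\bigoplus_i\cO(m_i)$ in place of $W$. For that bundle $H^1$ vanishes on every line, and $A-B$ is the class of a vector bundle of rank $s-a$. Hence $c_{s-a+1}(A-B)=0$, a contradiction.
\end{proof}

\begin{example}\label{eg:sharp}
The bundle $W=\Omega^1_{\CP^s}(2)\oplus\cO(2)$ is nef. By the Euler sequence it has the Chern classes of $\cO(1)^{s+1}$, but it is not isomorphic to that bundle. Thus Theorem~\ref{thm:Ps} fails for $c=s+1$. Moreover, $P(W)$ has the cohomology ring and all the Chern classes of $\CP^s\times\CP^s$. Its anticanonical class $(s+1)\xi$ is nef and big but not ample. Hence the assumption that $Y$ is Fano cannot be weakened to weak Fano in Theorem~\ref{main1}(a).
\end{example}

\section{Vector bundles over Fano towers}\label{sec:split}

To pass from one stage of a tower to the next, we need the graded pieces of a filtration to inherit positivity. This is not automatic for subbundles. In the next lemma, a failure is shown to force two incompatible inequalities between the dimensions of two extremal subspaces.

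\begin{lemma}\label{lem:product}
Let $s\geq1$ and $t\geq t_0\geq0$. Let $Q$ be a vector bundle over $\CP^s\times\CP^{t_0}$ which is nef on every slice $\CP^s\times\{p\}$. Suppose that there are surjections
$$Q=Q_M\to Q_{M-1}\to\cdots\to Q_{-1}=0$$
of vector bundles such that the kernel of $Q_m\to Q_{m-1}$ is $V_m\boxtimes\cO(m)$. Suppose also that $\ch(V_m)=\ch(U_m)$ for nef sums of line bundles $U_m$ over $\CP^s$, and that
$$\rk U_m\leq t\quad(m\geq1),\qquad\sum_m\deg U_m\leq s-(t-t_0).$$
Then $V_m\cong U_m$ for all $m$.
\end{lemma}

\begin{proof}
The restriction $F_p$ of $Q_m$ to the slice at $p$ is nef. Hence $F_p\cong\bigoplus_{j\leq m}U_j$ by Theorem~\ref{thm:Ps}. In particular, $V_0\cong U_0$.

Let $m\geq1$, and assume that $V_j\cong U_j$ for $j<m$. For $i<j$, the K\"unneth formula gives
$$H^1\big((U_i^\vee\otimes U_j)\boxtimes\cO(j-i)\big)=0,$$
since every summand of $U_i^\vee\otimes U_j$ has degree at least $-s$. Thus $Q_{m-1}\cong\bigoplus_{j<m}U_j\boxtimes\cO(j)$. The extension $Q_m$ is then given by a class
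$$e\in\bigoplus_{j<m}H^1(\CP^s,U_j^\vee\otimes V_m)\otimes H^0(\CP^{t_0},\cO(m-j)).$$

Put $U=\bigoplus_{j<m}U_j$. On the slice at $p$, we have an exact sequence $0\to V_m\to F_p\to U\to0$ with class $e(p)$. Let $R$ be the homogeneous coordinate ring of $\CP^s$, with irrelevant ideal $\mathfrak m$, and put
$$N=\bigoplus_{k\geq-s}H^1(V_m(k)).$$
This $R$-module has finite length and does not depend on $p$. The module of sections $\Gamma_\ast(U)$ lives in degrees at least $-s$, and $H^1(F_p(k))=0$ for $k\geq-s$. We therefore have an exact sequence
\begin{equation}\label{eq:presentation}
\Gamma_\ast(F_p)\longrightarrow\Gamma_\ast(U)\xrightarrow{\ e(p)\ }N\longrightarrow0,
\end{equation}
whose first two terms are free. If $N=0$, then $F_p\to U$ splits, and $V_m\cong U_m$ by the Krull--Schmidt theorem. Suppose that $N\neq0$.

By \cite{EN}, a non-zero cokernel of a map $R^f\to R^g$ with $f\geq g$ has support of codimension at most $f-g+1$. Applied to \eqref{eq:presentation}, this gives $s+1\leq\rk V_m+1$. Hence
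\begin{equation}\label{eq:first}
s\leq t.
\end{equation}

Next, choose $d$ with $(N/\mathfrak mN)_{-d}\neq0$, and a non-zero linear form $\lambda$ on this space. By \eqref{eq:presentation}, $U$ has a summand $\cO(d)$. The trivial summands of $F_p$ surject onto those of $U$, because the positive summands admit no non-zero map to $\cO$. Thus $(N/\mathfrak mN)_0=0$, and $d\geq1$.

Evaluate $\lambda\circ e(p)$ on the generators of the summands $\cO(d)$ of $U$. A summand of $U_j$ gives a form in $p$ of degree $m-j>0$. Since $e(p)$ is surjective for every $p$, these forms have no common zero in $\CP^{t_0}$. There are consequently at least $t_0+1$ of them, and
$$t_0+1\leq\deg U\leq s-(t-t_0).$$
This says that $t<s$, which contradicts \eqref{eq:first}.
\end{proof}

\begin{proposition}\label{prop:uniform}
Let $E$ be a small sum of line bundles over a Fano tower $S$. Let $W$ be a vector bundle with $\ch(W)=\ch(E)$ such that $W|_P\cong E|_P$ for every extremal subspace $P$. Then $W\cong E$.
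\end{proposition}

\begin{proof}
We use induction on the height. There is nothing to prove for a point.

Let $S$ be the del Pezzo surface of degree $6$ or $7$. Smallness means that all summands of $E$ coincide, so we may assume that $E$ is trivial of rank $a$. Let $H$ be the pull-back of a line under $S\to\CP^2$. Its linear system contains a chain $C$ of three $(-1)$-curves, and $W|_C$ is trivial. For $k\geq1$, the bundle $W(-kH)$ has no sections on $C$, so $H^0(W(-kH))=H^0(W(-(k+1)H))$. These groups vanish for large $k$, and hence $H^0(W(-H))=0$. The same holds for $W^\vee$. Since $c_1(S)-H$ is effective, Serre duality gives $H^2(W)=0$. Thus $h^0(W)\geq\chi(W)=a$, while $H^0(W)$ injects into $H^0(W|_C)=\C^a$. The evaluation map $\cO^a\to W$ is then an isomorphism along $C$. As $\det W$ is trivial, it is an isomorphism everywhere.

Now let $\pi\colon S=P(E')\to S'$ have fiber $\CP^t$ and tautological class $\eta$. After a twist, we may write
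$$E=\bigoplus_{m\geq0}\pi^\ast E_m\otimes\cO(m\eta),\qquad E_0\neq0.$$
Smallness on the fibers gives $\sum_m m\rk E_m\leq t$. In particular, only $m\leq t$ occur.

The bundle $W$ has the same splitting type as $E$ on every fiber. If $M$ is the largest degree that occurs, then $\pi_\ast W(-M\eta)$ is locally free by Grauert's theorem, and its pull-back is a subbundle of $W(-M\eta)$. Repeating this with the quotient, we obtain a filtration of $W$ with graded pieces $\pi^\ast W_m\otimes\cO(m\eta)$, in which the pieces with larger $m$ are the subbundles. The classes $1,e^\eta,\ldots,e^{t\eta}$ form a basis of $H^\ast(S;\Q)$ over $H^\ast(S';\Q)$. Hence $\ch(W_m)=\ch(E_m)$.

Let $P\cong\CP^s$ be an extremal subspace of $S'$. Its lifts $\tilde P$ are the slices of $P\times\CP^{t_0}\subset S$. The bundle $E'|_P$ has $t-t_0$ summands whose degree is not minimal, so $\sigma_P(E')\geq t-t_0$. By smallness, \eqref{eq:lift} and Lemma~\ref{lem:extremal}(2),
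\begin{equation}\label{eq:budget}
\sigma_{\tilde P}(E)\leq c_1(S')\cdot\ell_P-\sigma_P(E')-1\leq s-(t-t_0).
\end{equation}
Since $\sigma_P(E_m)\leq\sigma_{\tilde P}(E)$, the first inequality shows that each $E_m$ is small.

Restrict $W$ and $E$ to $P\times\CP^{t_0}$, and twist both by a line bundle from $P$ so that the least degree of $E$ on a slice is zero. Then $W$ is nef on every slice, and the degree of $E$ on a slice is $\sigma_{\tilde P}(E)$. By \eqref{eq:budget}, Lemma~\ref{lem:product} applies and gives $W_m|_P\cong E_m|_P$. The induction hypothesis now yields $W_m\cong E_m$.

We have shown that $W$ is an iterated extension of the summands $L_i$ of $E$. By smallness and Lemma~\ref{lem:extremal}(1), each class $c_1(S)+\alpha_j-\alpha_i$ is ample. Kodaira vanishing gives $H^1(L_j\otimes L_i^{-1})=0$, so all the extensions split.
\end{proof}

\begin{corollary}\label{cor:nef}
Let $P(E)\to S$ be a Fano tower, and let $W$ have the same rank and Chern classes as $E$. If $\Amp(P(E))\subset\Amp(P(W))$ under the identification given by \eqref{eq:ring}, then $W\cong E$.
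\end{corollary}

\begin{proof}
Let $P$ be an extremal subspace of $S$. The class \eqref{eq:support} is nef on $P(E)$, and hence on $P(W)$. Restricting it over $P$, we see that $W\otimes L_i^{-1}$ is nef on $P$ when $L_i$ has least degree there. This bundle has degree $\sigma_P(E)\leq\dim P$. Thus $W|_P\cong E|_P$ by Theorem~\ref{thm:Ps}, and Proposition~\ref{prop:uniform} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Fan \cite{Fan} proved that the projectivizations of two vector bundles with the same rank and Chern classes over a smooth projective variety have the same Gromov--Witten invariants under the identification \eqref{eq:ring}. The common first Chern class of $P(E)$ and $P(W)$ is ample on both. The theorem follows from Lemma~\ref{lem:GW} and Corollary~\ref{cor:nef}.
\end{proof}

Theorem~\ref{main3}, and with it Fan's theorem, is not used below.

\section{Cohomology determines a projective bundle structure}\label{sec:bundle}

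We use two classical results. First, a manifold of dimension $a-1$ whose anticanonical class is $a$ times an ample class is $\CP^{a-1}$ \cite{KO}. Second, let $\varphi$ be an equidimensional morphism from a projective manifold onto a normal variety, and let $L$ be an ample line bundle that restricts to $(\CP^{a-1},\cO(1))$ on a general fiber. Then the base is smooth and $\varphi$ is the projectivization of $\varphi_\ast L$ \cite[Lemma~2.12]{Fuj}.

\begin{theorem}[Theorem~\ref{main1}(e)]\label{thm:torelli}
Let $X$ be a Fano projective tower and $Y$ a Fano manifold. A graded ring isomorphism $\Phi\colon H^\ast(X)\to H^\ast(Y)$ which preserves $c_1$ and maps $\Amp(X)$ into $\Amp(Y)$ is induced by an isomorphism $Y\to X$.
\end{theorem}

\begin{proof}
We identify the two rings by $\Phi$ and use induction on the height.

Suppose first that $X$ is the blow-up of $\CP^2$ at two or three points, with exceptional classes $e_i$. Then $Y$ is a del Pezzo surface, and $\Phi$ preserves intersection numbers because $c_1^2>0$ on both sides. The $e_i$ are therefore represented by disjoint $(-1)$-curves on $Y$. Contracting them gives $\CP^2$ with two or three points in general position. Such configurations are projectively equivalent, so $\Phi$ is induced by an isomorphism.

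Now let $X=P(E)\to S$, with $E$ of rank $a$. The pull-backs of the ample classes of $S$ form an open subset of the hyperplane $H^2(S;\R)$. They are nef but not big on $Y$, so they lie in the relative interior of a facet of its nef cone. Let $\varphi\colon Y\to S'$ be the corresponding contraction. The classes in $H^2(S)$ descend to $S'$, and ample classes descend to ample classes. Comparing their non-vanishing powers, we get $\dim S'=\dim S$.

By \eqref{eq:ring}, the class $c_1(Y)$ restricts to $a\xi$ on every fiber. Thus $\xi$ is $\varphi$-ample, and a general fiber is $(\CP^{a-1},\cO(1))$. The relation in \eqref{eq:ring} shows that $\xi^a$ restricts to zero on every fiber, so no fiber has dimension greater than $a-1$. Hence $S'$ is smooth and $Y=P(W)$, where $W=\varphi_\ast\cO(\xi)$.

The ring $H^\ast(S)$ is generated in degree two, so it is contained in $H^\ast(S')$. The ring $H^\ast(Y)$ is free over both of them with the same basis, and therefore $H^\ast(S)=H^\ast(S')$. From \eqref{eq:ring} we obtain $c(W)=c(E)$, and then $c_1(S')=c_1(S)$. Since $\Amp(S)\subset\Amp(S')$, the manifold $S'$ is Fano.

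By induction, the identification of $H^\ast(S)$ with $H^\ast(S')$ is induced by an isomorphism $S'\to S$. We may thus regard $W$ as a bundle over $S$, and Corollary~\ref{cor:nef} gives $W\cong E$. The resulting isomorphism $Y\to X$ agrees with $\Phi$ on $H^\ast(S)$ and on $\xi$, so it induces $\Phi$.
\end{proof}

\section{Cohomology determines the ample cone}\label{sec:ample}

It remains to exclude the contractions of Lemma~\ref{lem:semismall}. Their existence is compatible with rational cohomology, as the isomorphic rational cohomology rings of $\CP^1\times\CP^1$ and the blow-up of $\CP^2$ at a point show. The obstruction is an integrality statement.

Let $X$ be a tower of dimension $n$, and let $\gamma\in H_2(X;\Z)$ be non-zero. Write $\gamma^\perp\subset H^2(X;\Q)$ for its annihilator. We consider non-zero classes $Z\in H^{2b}(X)$ under the following conditions:
\begin{equation}\label{eq:Z}
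\gamma^\perp\cap\Amp(X)\neq\emptyset,\quad b\geq1,\quad k:=n-2b\geq0,\quad Z\cdot(\gamma^\perp)^{k+1}=0.
\end{equation}
Write $Z$ as an integral polynomial in classes of degree two, and evaluate these classes on $\gamma$. The resulting integer $Z(\gamma)$ does not depend on the polynomial. Indeed, if $\omega\in\gamma^\perp$ is ample, then $u\mapsto\int Z\omega^ku$ is a non-zero linear form on $H^{2b}(X;\Q)$ by the hard Lefschetz theorem. It vanishes on the multiples of $\gamma^\perp$, so it is a non-zero multiple of evaluation on $\gamma$.

\begin{lemma}\label{lem:lattice}
Under the conditions \eqref{eq:Z}, we have $|Z(\gamma)|\geq2$. Moreover, if $b\geq3$, then two of the bundles in the tower have fibers of dimension at least $b$.
\end{lemma}

\begin{proof}
We use induction on the height. Let $X$ be a del Pezzo surface. Then $b=1$, and $Z$ is proportional to the Poincar\'e dual of $\gamma$. By the Hodge index theorem, $Z(\gamma)\neq0$. If $|Z(\gamma)|=1$, then $Z^2=-1$ and $c_1(X)\cdot Z$ is odd. Riemann--Roch then shows that $Z$ or $-Z$ is effective, contrary to $\omega\cdot Z=0$.

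Now let $\pi\colon X=P(E)\to S$, with $E=\bigoplus_{i=1}^aL_i$, and put $\gamma_0=\pi_\ast\gamma$. Since $\gamma^\perp$ contains an ample class, $\gamma_0\neq0$. Write
$$Z=\sum_{j=0}^{a-1}Z_j\xi^j,\qquad Z_j\in H^{2(b-j)}(S).$$

\textbf{Case 1: $\gamma_0^\perp$ meets $\Amp(S)$.}
Let $j$ be the largest index with $Z_j\neq0$, and put $r=a-1-j$. Choose $\xi'\in\gamma^\perp$ congruent to $\xi$ modulo $H^2(S;\Q)$. Then $\pi_\ast(Z\xi'^{\,r})=Z_j$. It follows from \eqref{eq:Z} that $r\leq k$ and
$$Z_j\cdot(\gamma_0^\perp)^{k+1-r}=0.$$
Since $\dim S-2(b-j)=k-r+j$, the hard Lefschetz theorem on $S$ forces $j=0$. Thus $Z$ comes from $S$, and the pair $(Z,\gamma_0)$ satisfies \eqref{eq:Z} there. The induction hypothesis applies.

\textbf{Case 2: $\gamma_0^\perp$ does not meet $\Amp(S)$.}
Changing the sign of $\gamma$ if necessary, we assume that $\gamma_0$ is positive on $\Amp(S)$. We first reduce to a tower of height two.

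There is an integer $N$ such that
$$H^\ast(S;\Q)/(\gamma_0^\perp)=\Q[x]/(x^{N+1}),$$
where a class $B$ of degree two maps to $(B\cdot\gamma_0)x$. Put $m=\min_i\alpha_i\cdot\gamma_0$ and $m_i=\alpha_i\cdot\gamma_0-m\geq0$. For $0\leq e\leq N$, let $T_e$ be the projectivization of $\bigoplus_i\cO(m_i)$ over $\CP^e$, with tautological class $y$. Both $x$ and $y$ are nef on $T_e$. Sending $\xi$ to $y+mx$ defines a ring homomorphism
$$\rho_e\colon H^\ast(X)\longrightarrow H^\ast(T_e).$$

Choose an ample class $\omega=\xi+B$ in $\gamma^\perp$. Its image is $y+qx$, where $q=m+B\cdot\gamma_0=m-\xi\cdot\gamma$ is an integer. Each $B+\alpha_i$ is ample, so $q\geq1$. Thus $\rho_e(\omega)$ is ample, and we denote it again by $\omega$.

By Poincar\'e duality, the annihilator of $\gamma_0^\perp$ in $H^\ast(S;\Q)$ has a basis $\Pi_0,\ldots,\Pi_N$, where $\int_S\Pi_ev$ is the coefficient of $x^e$ in the image of $v$. The classes $\Pi_0,\ldots,\Pi_{e-1}$ are multiples of $\Pi_e$. On $X$, we have $\Pi_eu=0$ if and only if $\rho_e(u)=0$. Multiplication by $\Pi_e$ therefore embeds $H^\ast(T_e;\Q)$ into $H^\ast(X;\Q)$, taking top degree to top degree.

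Let $\psi$ be a product of $d$ elements of $\gamma_0^\perp$ with $Z\psi\neq0$, where $d\geq0$ is maximal. Then $k':=k-d\geq0$, and each $Z_j\psi$ is annihilated by $\gamma_0^\perp$. Let $j$ be the largest index with $Z_j\psi\neq0$. Then $j\leq b$, and $Z_j\psi$ is a multiple of some $\Pi_e$. Hence $Z\psi=\Pi_eZ'$ for a non-zero class $Z'\in H^{2j}(T_e;\Q)$. Comparing degrees and using \eqref{eq:Z}, we find
$$\dim T_e-j=b+k',\qquad Z'\omega^{k'+1}=0.$$
The hard Lefschetz theorem on $T_e$ gives $k'+1>b+k'-j$, so $j=b$. In particular, $b\leq a-1$ and $Z_b$ is a non-zero integer. Thus $\psi$ is itself a multiple of $\Pi_e$, and $Z'$ is a multiple of the integral class $\bar Z=\rho_e(Z)$. We conclude that
\begin{equation}\label{eq:reduced}
\dim T_e=2b+k',\qquad\bar Z\neq0,\qquad\bar Z\omega^{k'+1}=0.
\end{equation}

The linear form $u\mapsto\int\bar Z\omega^{k'}u$ on $H^{2b}(T_e;\Q)$ is non-zero and vanishes on the multiples of $\omega$. It follows that $x^b\neq0$, that is, $N\geq e\geq b$. If $\gamma_0$ has non-zero image in $X_0$, then $N\leq2$. Otherwise, $N$ is at most the fiber dimension of the lowest stage in which $\gamma_0$ has non-zero image. Together with $b\leq a-1$, this proves the last assertion of the lemma.

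The ring $H^\ast(T_e)$ has no relation of degree at most $b$ in $x$ and $y$. We may therefore write
$$\bar Z=\sum_{i=0}^bz_ix^iy^{b-i},\qquad Z(\gamma)=\sum_{i=0}^bz_i(-q)^{b-i},\qquad z_i\in\Z.$$
Define numbers $g_l$, with $g_l=0$ for $l<0$, by
$$\sum_lg_l\tau^l=\frac{(1+q\tau)^{k'+1}}{\prod_i(1-m_i\tau)}.$$
The formula for the Segre classes of $\bigoplus_i\cO(m_i)$ gives $\int x^ly^{2b-1-l}\omega^{k'+1}=g_{e-l}$. The last equation in \eqref{eq:reduced} thus reads
$$\sum_{i=0}^bg_{e-i-l}\,z_i=0\qquad(0\leq l\leq b-1).$$

This system has rank $b$ by the hard Lefschetz theorem. When the order of the equations is reversed, its matrix becomes a submatrix of the Toeplitz matrix of $(g_l)$. All minors of that Toeplitz matrix are non-negative \cite{ASW}, since it is the product of the totally non-negative Toeplitz matrices of the series $1+q\tau$ and $(1-m_i\tau)^{-1}$. By Cramer's rule, the numbers $(-1)^iz_i$ are all non-negative or all non-positive.

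Finally, a single monomial $x^iy^{b-i}$ is a non-zero product of nef classes, so its product with $\omega^{k'+1}$ is non-zero. At least two of the $z_i$ are therefore non-zero, and
$$|Z(\gamma)|=\sum_i|z_i|\,q^{b-i}\geq2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Identify the two rings by $\Phi$. The class $c_1$ is ample on both $X$ and $Y$. By Theorem~\ref{thm:torelli}, it suffices to prove that $\Amp(X)\subset\Amp(Y)$ in cases (a)--(d). Case (d) is Lemma~\ref{lem:GW}.

Suppose that the inclusion fails, and take $\varphi$, $\omega$ and $\gamma$ from Lemma~\ref{lem:semismall}. Since $c_1(Y)\cdot\gamma=1$, case (a) is excluded.

Let $Z$ be a component of the exceptional locus, of codimension $b$, and let $F$ be a general fiber of $Z\to\varphi(Z)$. Then $\dim F=b$ and $\dim\varphi(Z)=k=n-2b$. The classes in $\gamma^\perp$ come from $Y_0$, so the class of $Z$ satisfies \eqref{eq:Z}. On $F$, a class $u$ of degree two is numerically equal to $(u\cdot\gamma)c_1(Y)$. Hence
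$$Z(\gamma)=\frac{Z\cdot F}{c_1(Y)^b\cdot F}.$$
We show that $|Z(\gamma)|=1$ in cases (b) and (c), which contradicts Lemma~\ref{lem:lattice}.

In case (c), the contraction corresponds to a primitive relation
$$v_0+\cdots+v_b=n_1w_1+\cdots+n_bw_b,\qquad n_i\geq1,$$
and $Z$ is the intersection of the invariant divisors of $w_1,\ldots,w_b$ \cite{Reid}. The relation has positive degree, so every $n_i$ equals one and the relation represents $\gamma$. Thus $Z(\gamma)=(-1)^b$.

In case (b), Lemma~\ref{lem:lattice} gives $b\leq2$. Cut $Y$ by the pull-backs of $k$ general very ample divisors on $Y_0$. We obtain a smooth variety $Y'$ of dimension $2b$, with a birational contraction for which $-K_{Y'}$ is relatively ample. The variety $Z$ cuts out on $Y'$ a reduced union of general fibers.

If $b=1$, these are disjoint $(-1)$-curves. If $b=2$, then $\varphi$ is small, because an exceptional divisor of an elementary contraction is its whole exceptional locus. So is the contraction of $Y'$. The non-trivial fibers of a small $K$-negative contraction of a smooth fourfold are copies of $\CP^2$ with normal bundle $\cO(-1)^2$; this is due to Kawamata \cite{Kaw}, and to Andreatta and Wi\'sniewski \cite{AW} for contractions that need not be elementary. In both cases, $Z(\gamma)=(-1)^b$.
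\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Statements (1) and (2) are cases (b) and (c) of Theorem~\ref{main1}. For (3), the manifold $Y=(X,J)$ is K\"ahler with $c_1(Y)=c_1(X)=[\Omega]$, and hence Fano. Its Gromov--Witten invariants depend only on $\Omega$ \cite{LT}. Case (d) therefore applies to the identity map of $H^\ast(X)$.
\end{proof}

The proof of Theorem~\ref{main1} shows that its proviso could be removed if the following question had an affirmative answer. By the proof above, it does for $b\leq2$ and for toric varieties.

\begin{problem}\label{prob}
Let $Z$ be a component of codimension $b\geq3$ of the exceptional locus of an elementary contraction of a Fano manifold $Y$. Suppose that a general fiber $F$ in $Z$ has dimension $b$. Is it true that $|Z\cdot F|=c_1(Y)^b\cdot F$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ASW}
M. Aissen, I.~J. Schoenberg and A.~M. Whitney, \emph{On the generating functions of totally positive sequences I}, J. Analyse Math. 2 (1952), 93--103.

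\bibitem{APW}
V. Ancona, T. Peternell and J.~A. Wi\'sniewski, \emph{Fano bundles and splitting theorems on projective spaces and quadrics}, Pacific J. Math. 163 (1994), 17--42.

\bibitem{AW}
M. Andreatta and J.~A. Wi\'sniewski, \emph{On contractions of smooth varieties}, J. Algebraic Geom. 7 (1998), 253--312.

\bibitem{Cho}
Y. Cho, \emph{Uniqueness of toric structures on monotone symplectic manifolds}, arXiv:2612.44084.

\bibitem{CLMP1}
Y. Cho, E. Lee, M. Masuda and S. Park, \emph{Unique toric structure on a Fano Bott manifold}, arXiv:2005.02740.

\bibitem{CLMP2}
Y. Cho, E. Lee, M. Masuda and S. Park, \emph{$c_1$-cohomological rigidity for smooth toric Fano varieties of Picard number two}, arXiv:2310.03219.

\bibitem{CHJ}
S. Choi, T. Hwang and H. Jang, \emph{Strong cohomological rigidity of Bott manifolds}, Adv. Math. 473 (2025), 110305.

\bibitem{CP}
S. Choi and S. Park, \emph{Projective bundles over toric surfaces}, arXiv:1209.5225.

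\bibitem{EN}
J.~A. Eagon and D.~G. Northcott, \emph{Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A 269 (1962), 188--204.

\bibitem{Fan}
H. Fan, \emph{Chern classes and Gromov--Witten theory of projective bundles}, Amer. J. Math. 143 (2021), 811--832.

\bibitem{FGIL}
X. Fu, T. Gong, S.~O. Ivanov and Y. Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707.

\bibitem{Fuj}
T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, in: Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10, 1987, 167--178.

\bibitem{Ful}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{HKM}
A. Higashitani, K. Kurimoto and M. Masuda, \emph{Cohomological rigidity for toric Fano manifolds of small dimensions or large Picard numbers}, arXiv:2005.13795.

\bibitem{HT}
A. Higashitani and B. Tu, \emph{Signed fan equivalence and cohomological rigidity for certain generalized Bott manifolds}, arXiv:2612.14338.

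\bibitem{HK}
F. Hirzebruch and K. Kodaira, \emph{On the complex projective spaces}, J. Math. Pures Appl. 36 (1957), 201--216.

\bibitem{Kaw}
Y. Kawamata, \emph{Small contractions of four dimensional algebraic manifolds}, Math. Ann. 284 (1989), 595--600.

\bibitem{KO}
S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem{LT}
J. Li and G. Tian, \emph{Comparison of algebraic and symplectic Gromov--Witten invariants}, Asian J. Math. 3 (1999), 689--728.

\bibitem{MS}
M. Masuda and D.~Y. Suh, \emph{Classification problems of toric manifolds via topology}, arXiv:0709.4579.

\bibitem{PSW}
T. Peternell, M. Szurek and J.~A. Wi\'sniewski, \emph{Numerically effective vector bundles with small Chern classes}, in: Complex Algebraic Varieties, Lecture Notes in Math. 1507, Springer, 1992, 145--156.

\bibitem{Reid}
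M. Reid, \emph{Decomposition of toric morphisms}, in: Arithmetic and Geometry II, Progr. Math. 36, Birkh\"auser, 1983, 395--418.

\bibitem{W91}
J.~A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991), 141--157.

\bibitem{W98}
J.~A. Wi\'sniewski, \emph{Cohomological invariants of complex manifolds coming from extremal rays}, Asian J. Math. 2 (1998), 289--301.

\bibitem{W09}
J.~A. Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano manifolds}, Bull. London Math. Soc. 41 (2009), 779--781.

\end{thebibliography}
\end{document}
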